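\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\SSS}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\PNC}{\mathrm{PNC}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1:}\ }

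\title{Bad Projections of Convex Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A projection of a closed convex cone is bad if its image is not closed. For the cone of positive semidefinite matrices, Jiang and Sturmfels identified the Zariski closure of the bad locus as a union of coisotropic hypersurfaces. We prove this for every proper semialgebraic convex cone, and we determine the components, their degrees, and the Euclidean closure. The key is a purity theorem that holds in any o-minimal structure: the bad locus has codimension one at each of its points, and weak infeasibility has codimension two. We also find the codimension for cones that are not proper, and we show that purity fails without tameness.
\end{abstract}

\section{Introduction}

Let $K\subset\RR^N$ be a closed convex cone with dual cone $K^*$. Until Section~\ref{sec5} we assume that $K$ is \emph{proper}, i.e.\ it has interior points and contains no line. Fix $1\le k\le N-1$ and set $m=N-k$. For a subspace $\cL$ in the Grassmannian $\Gr(k,N)$, we write $M=\cL^\perp$ for the kernel of the orthogonal projection $\pi_\cL:\RR^N\to\cL$. The subspace $\cL$ is \emph{bad} if $\pi_\cL(K^*)$ is not closed, or equivalently, if $K^*+M$ is not closed. Otherwise it is \emph{good}. The set of bad subspaces is denoted $B_k(K)$, and its Zariski closure in the complex Grassmannian is $\Bad_k(K)$.

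If $b$ lies in the closure of $K^*+M$ but not in $K^*+M$, then the affine space $b+M$ is disjoint from $K^*$ and has distance zero from it. Klee \cite{KleeA} calls such a space an \emph{asymptote}. In optimization, it is a \emph{weakly infeasible} conic program. We write $W_k(K)$ for the set of asymptotes, inside the manifold of all affine subspaces of codimension $k$. That manifold has dimension $km+k$.

\begin{example}\label{ex:halfdisk}
Let $N=3$, $k=2$, and let $K^*$ be the cone over a half-disk. The kernel $M$ is a point in the projective plane. The projection is bad exactly when this point lies on the closed semicircle. Projecting from an inner point of the diameter gives a closed half-plane. The algebraic boundary of $K^*$ consists of a conic and a line, and $\Bad_2(K)$ is the conic alone.
\end{example}

Pataki \cite{Pat} characterized bad subspaces for nice cones, and Liu and Pataki \cite{LP} did so for all closed convex cones. Pataki and Touzov \cite{PT} gave an echelon form for the asymptotes of the PSD cone $\SSS^n_+$. These results concern individual instances. As for the bad locus itself, Borwein and Moors \cite{BM} showed that it is small in measure and category; see \cite{DP} for convex sets. Its algebraic geometry was studied by Jiang and Sturmfels \cite{JS}. Their main theorem states that $\Bad_k(\SSS^n_+)$ is the union of the coisotropic hypersurfaces of the varieties of matrices of rank $\le s$, where
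\begin{equation}\label{eq:JS}
\binom{n-s+1}{2}<k\le\binom{n+1}{2}-\binom{s+1}{2}.
\end{equation}

Our aim is to prove such a theorem for every semialgebraic cone. We attach to $K$ a finite set of projective varieties $\cX$, called its strata. We show that \emph{the irreducible components of $\Bad_k(K)$ are exactly the coisotropic hypersurfaces of the strata with $\codim\cX<k\le\dim\cX^\vee+1$}. Nothing is assumed about symmetry, smoothness or exposed faces. The result thus covers hyperbolicity cones, copositive matrices, sums of squares and moment cones.

A dimension count finds the components of codimension one. The difficulty is to show that there are no smaller ones. In \cite{JS} this is done by perturbing diagonal matrices, and a general cone has no such normal forms. Convexity and semialgebraicity alone do not suffice either.

\begin{example}\label{ex:set}
The set $\{(z,t)\in\RR^{N-1}\times\RR: |z|<1,\ t(1-|z|^2)\ge1\}$ is closed, convex and semialgebraic. Its projection along the $t$-axis is an open ball. No other line contains a recession direction, so the projection along any other line is closed. The bad locus is a single point of $\PP^{N-1}$. We must prove that nothing of this kind happens for a proper cone.
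\end{example}

Section~\ref{sec2} describes the typical bad subspaces by means of the normal cycle. In Section~\ref{sec3} we prove that all bad subspaces and all asymptotes are limits of typical ones (Theorem~\ref{thm:pure}). Section~\ref{sec4} derives the components of $\Bad_k(K)$ and a sharp bound on its degree (Theorem~\ref{thm:main}). For the PSD cone, Corollary~\ref{cor:psd} determines which projections stay closed under perturbation. Section~\ref{sec5} treats cones that are not proper or not tame.

\section{How To Touch a Cone}\label{sec2}

In this section and the next, $K$ is a proper cone that is \emph{definable} in an o-minimal expansion of the real field. This includes semialgebraic cones, as well as exponential and power cones. We use $C^1$ cell decomposition, the fiber dimension formula, and the inequality $\dim(\overline S\setminus S)<\dim S$; see \cite[Chapters 4 and 7]{vdD}. A definable set has \emph{pure} dimension $r$ if its local dimension is $r$ at each of its points. The empty set is allowed.

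The \emph{normal cycle} of $K$ is
\[
\NC=\{(x,y)\in K\times K^*:\ip xy=0\}.
\]
Let $P$ be the nearest point map onto $K$. By Moreau's decomposition, $(x,y)\mapsto x-y$ is a homeomorphism $\NC\to\RR^N$, with inverse $z\mapsto(Pz,Pz-z)$. So $\NC$ has pure dimension $N$. It is invariant under positive scalings of $x$ and of $y$. Hence the compact subset $\NC^1$ defined by $|x|=|y|=1$ has pure dimension $N-2$.

A pair $(x,y)\in\NC$ is \emph{regular} if, near that pair, $\NC$ is a $C^1$ submanifold on which both projections to $\RR^N$ have constant rank. This condition is open and invariant under the scalings. By cell decomposition, it fails in dimension at most $N-1$. At a regular pair, let $T'$ and $T$ be the images of the tangent space under the first and the second projection. We set
\[
F=(T')^\perp,\qquad G=T^\perp,\qquad c=\dim F,\qquad d=\dim T.
\]
These subspaces vary continuously with the regular pair. They are related to faces as follows; compare the study of patches by Plaumann, Sinn and Wesner \cite{PSW}.

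\begin{lemma}\label{lem:faces}
Let $(x,y)$ be regular. The face $K^*\cap x^\perp$ is a neighborhood of $y$ in $F$, the face $K\cap y^\perp$ is a neighborhood of $x$ in $G$, and $F\subseteq T\subseteq x^\perp$. For any subspace $M$ with $y\in M\subseteq x^\perp$,
\[
(K^*+M)\cap x^\perp=F+M\qquad\text{and}\qquad T+M\subseteq\overline{K^*+M}.
\]
In particular, $M^\perp$ is bad whenever $T\not\subseteq F+M$.
\end{lemma}

\begin{proof}
Let $(x_t,y_t)$ be a $C^1$ curve in $\NC$ that passes through $(x,y)$ at $t=0$. For $v\in K^*\cap x^\perp$, the function $\ip{x_t}{v}$ has a minimum at $0$. Hence $K^*\cap x^\perp\subseteq F$. By the rank theorem, the fiber $\{x\}\times(K^*\cap x^\perp)$ of the first projection is a manifold of dimension $N-\dim T'=c$ near $(x,y)$. So it fills a neighborhood in $\{x\}\times F$. Its tangent space is $\{0\}\times F$, whence $F\subseteq T$. The statement on $G$ is symmetric, and $x\in G$ gives $T\subseteq x^\perp$. Next, $(K^*+M)\cap x^\perp=(K^*\cap x^\perp)+\RR y+M=F+M$. The last inclusion holds because $(y_t-y)/t\in K^*+M$ for $t>0$.
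\end{proof}

A \emph{contact pair} of $\cL$ consists of unit vectors $x\in\cL\cap K$ and $y\in M\cap K^*$. It lies in $\NC^1$. We say that $\cL$ \emph{touches} $K$ if it has a contact pair. These are the ill-posed subspaces of Amelunxen and B\"urgisser \cite{AB}. Every bad subspace touches $K$. Indeed, $\overline{K^*+M}$ is the dual of $\cL\cap K$, so $\cL\cap K=\{0\}$ implies $K^*+M=\RR^N$. If $M\cap K^*=\{0\}$, then $K^*+M$ is closed by \cite[Theorem 9.1]{Rock}.

\begin{lemma}\label{lem:simple}
A regular contact pair $(x,y)$ of $\cL$ is its only contact pair if and only if
\begin{equation}\label{eq:transv}
M\cap F=\RR y\qquad\text{and}\qquad M+T=x^\perp .
\end{equation}
In that case $c\le k\le d$, we have $K^*+M=\{z:\ip xz>0\}\cup(F+M)$, and $\cL$ is bad if and only if $c<k$. Conversely, if a regular pair in $\NC^1$ satisfies $c\le k\le d$, then \eqref{eq:transv} holds for a dense open set of subspaces $\cL$ with $x\in\cL\subseteq y^\perp$.
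\end{lemma}

\begin{proof}
By Lemma~\ref{lem:faces}, the pointed cone $M\cap K^*$ spans $M\cap F$, and $\cL\cap K$ spans $\cL\cap G=(M+T)^\perp$. So \eqref{eq:transv} says that both cones are rays. Then $\overline{K^*+M}$ is the half-space $\{\ip xz\ge0\}$, and the convex set $K^*+M$ contains its interior. It meets $x^\perp$ in $F+M$, which has dimension $c+m-1$. This equals $N-1$ if and only if $c=k$. The remaining claims are linear algebra in the $(N-2)$-dimensional space $x^\perp/\RR y$, where the images of $M,F,T$ have dimensions $m-1,c-1,d-1$.
\end{proof}

\begin{definition}
A bad subspace $\cL$ is \emph{typical} if it has only one contact pair and this pair is regular. An asymptote $b+M$ is \emph{typical} if $M^\perp$ is typical.
\end{definition}

Thus a typical bad image $\pi_\cL(K^*)$ is an open half-space together with a linear space of dimension $c-1<k-1$ in its boundary.

\section{Bad Company}\label{sec3}

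We now show that every bad instance has typical ones arbitrarily close to it. Let $\NC_k$ be the closure of the set of regular pairs in $\NC^1$ that satisfy $c<k\le d$.

\begin{theorem}\label{thm:pure}
Let $K$ be a proper definable cone. Then $B_k(K)$ has pure codimension one and $W_k(K)$ has pure codimension two. The typical elements are dense in both sets. The Euclidean closures are
\begin{equation}\label{eq:closures}
\begin{aligned}
\overline{B_k(K)}&=\{\cL:\cL\text{ has a contact pair in }\NC_k\},\\
\overline{W_k(K)}&=\{b+\cL^\perp:\cL\text{ has a contact pair }(x,y)\in\NC_k\text{ with }\ip xb=0\}.
\end{aligned}
\end{equation}
These sets are nonempty if and only if $k\ge2$ and $K$ is not polyhedral.
\end{theorem}

The last sentence goes back to Mirkil and Klee \cite{KleeP}; we include the short proof. The first formula in \eqref{eq:closures} says exactly when closedness is stable under perturbation of $\cL$, which is the property studied in \cite{BM}.

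The proof is an induction on $m$. A family of asymptotes that is too small has a large conormal space. Projecting the cone along lines in $M$ forces this space to contain many tensors of rank one. Only one configuration can accommodate them, and convexity rules it out.

\begin{proof}
We abbreviate $C=K^*$ and $W=W_k(K)$.

\step1 \emph{Reduction to a lower bound on dimension.}
Let $I$ be the set of triples $(x,y,\cL)$ such that $(x,y)$ is a contact pair of $\cL$. It is a bundle over $\NC^1$ with fiber $\Gr(k-1,N-2)$. So it has pure dimension $N-2+(k-1)(m-1)=km-1$. The triples with a regular pair that satisfy $c<k\le d$ and \eqref{eq:transv} form an open subset $I^\circ$. By Lemma~\ref{lem:simple}, it maps continuously and bijectively onto the set of typical subspaces. Hence that set has pure codimension one. The typical asymptotes are parametrized in the same way by adding a vector $b\in\cL\cap x^\perp$ outside $F+M$. This gives a dense open subset of a vector bundle of rank $k-1$ over $I^\circ$, so the typical asymptotes have pure codimension two. Lemma~\ref{lem:simple} also shows that $I^\circ$ is dense in the compact part of $I$ that lies over $\NC_k$. Therefore the closures of the two sets of typical elements are the right hand sides of \eqref{eq:closures}.

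A bad subspace that is not typical has a contact pair that is not regular, or it has infinitely many contact pairs. Either condition defines a set of dimension at most $km-2$. For fixed $\cL$, the vectors $b\in\cL$ with $b+M\in W$ lie in the boundary of the convex set $\pi_\cL(C)$. So
\begin{equation}\label{eq:fiber}
\text{the fibers of the map }\ \rho:W\to\Gr(m,N),\ \ b+M\mapsto M,\ \text{ have dimension at most }k-1.
\end{equation}
Hence the asymptotes that are not typical have codimension at least three. We claim:
\begin{equation}\label{eq:claim}
W\text{ has local codimension at most two at each of its points.}
\end{equation}
This implies that the typical asymptotes are dense in $W$. Then the typical subspaces are dense in $B_k(K)$, and everything but the last sentence of the theorem follows. We prove \eqref{eq:claim} for all proper definable cones, by induction on $m$ with $k$ fixed.

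\step2 \emph{The case $m=1$.}
The pairs in $\NC$ with $|x|=1$ form a set of dimension $N-1$. By the fiber dimension formula, the set $\Phi$ of unit vectors $x\in K$ with $\dim(C\cap x^\perp)=N-1$ is finite. The pairs with $|x|=1$ that are not regular, or that have $d\le N-2$, project to a subset of $\partial C$ of dimension at most $N-2$. Since $\partial C$ has pure dimension $N-1$, there is a dense set $\Omega\subset\partial C\setminus\{0\}$ such that all $(x,y)\in\NC$ with $|x|=1$ and $y\in\Omega$ are regular with $T=x^\perp$. We call these pairs \emph{smooth}. If a smooth pair has $x\notin\Phi$, then $c<N-1=k$, so $y^\perp$ is typical by Lemma~\ref{lem:simple}.

Fix an interior point $e$ of $C$. For $z\notin C$, let $z'$ be the point where the segment $[e,z]$ meets $\partial C$. Then
\begin{equation}\label{eq:sep}
\text{there are smooth pairs $(x,y)$ with $\ip xz<0$ and $y$ arbitrarily close to $z'$.}
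\end{equation}
Indeed, some sequence of smooth pairs converges to a pair $(x',z')\in\NC$. We have $\ip{x'}e>0$ and $\ip{x'}{z'}=0$, and hence $\ip{x'}z<0$.

Now let $b+\RR y$ be an asymptote. Since $y^\perp$ touches $K$, we may assume $y\in\partial C$. The points $z_j=y+b/j$ are not in $C$. We have $z_j'\to y$, because $[e,y]$ meets $\partial C$ only in $y$. By \eqref{eq:sep}, there are smooth pairs $(x_j,y_j)$ with $y_j\to y$ and $\ip{x_j}{y+b/j}<0$. Thus $\ip{x_j}b<0$. After passing to a subsequence, $x_j\to x\in K\cap y^\perp$. As $b\in\overline{C+\RR y}$, we have $\ip xb\ge0$. It follows that $\ip xb=0$ and that $x_j\neq x$ for all $j$. So $x_j$ avoids the finite set $\Phi$ for large $j$, and then $y_j^\perp$ is typical. The vectors $b-\ip{x_j}b\,x_j\in x_j^\perp$ converge to $b$. Perturb them to vectors $b_j\to b$ that lie in $x_j^\perp$ but outside the proper subspace $F$ of the pair $(x_j,y_j)$. The lines $b_j+\RR y_j$ are typical asymptotes converging to $b+\RR y$. By Step~1, this proves \eqref{eq:claim} for $m=1$.

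\step3 \emph{Counting conormal vectors.}
Let $m\ge2$, and suppose that \eqref{eq:claim} fails. By cell decomposition, there is an open set in which $W$ is a nonempty $C^1$ submanifold of codimension $r\ge3$. We restrict $W$ to that open set. After shrinking it, $\rho$ has constant rank and is a submersion onto a $C^1$ submanifold $\cB\subset\Gr(m,N)$. The cone $C+M$ is not closed for any $M\in\cB$.

Take any $A=b+M$ in this manifold $W$. We use the chart around $A$ given by
\[
\mathrm{Hom}(M,\cL)\oplus\cL\ \ni\ (\varphi,v)\ \longmapsto\ \{b+v+u+\varphi(u):u\in M\}.
\]
The dual space is $(M\otimes\cL)\oplus\cL$, where $y\otimes x$ acts by $\varphi\mapsto\ip x{\varphi(y)}$. Let $\cN$ be the conormal space of $W$ at $A$. It has dimension $r$. The conormal space of $\cB$ at $M$ is $\cN_0=\cN\cap(M\otimes\cL)$. By \eqref{eq:fiber}, we have $\dim\cN_0=\codim\cB\le r-1$.

The open subset $U=M\setminus(C\cup-C)$ of $M$ is nonempty. Indeed, $m\ge2$, so $M$ contains a nonzero vector orthogonal to an interior point of $K$. Let $y\in U$. Since $C\cap\RR y=\{0\}$, the image $C_y$ of $C$ in $\RR^N/\RR y$ is closed and pointed, so it is a proper definable cone. An affine space $A'$ parallel to $y$ is an asymptote of $C$ if and only if $A'/\RR y$ is an asymptote of $C_y$. In our chart, the spaces parallel to $y$ form the linear subspace $E_y=\{\varphi(y)=0\}$. By induction, $W\cap E_y$ has local codimension at most two in $E_y$ at $A$.

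Consequently, restriction to $E_y$ has rank at most two on $\cN$. Otherwise three local equations of $W$ would have independent differentials on $E_y$. The annihilator of $E_y$ is $y\otimes\cL$, so
\[
\dim\bigl(\cN_0\cap(y\otimes\cL)\bigr)\ge r-2\qquad\text{for all }y\in U.
\]
Choose a basis $y_1,\dots,y_m$ of $M$ in $U$. The sum of the spaces $y_i\otimes\cL$ is direct, and hence
\[
m(r-2)\le\dim\cN_0\le r-1.
\]
This forces $m=2$, $r=3$ and $\dim\cN_0=2$. So $\cN_0$ has a basis $y_1\otimes x_1,\ y_2\otimes x_2$. It also contains a nonzero tensor $(a_1y_1+a_2y_2)\otimes x$ with $a_1a_2\neq0$. Comparing coefficients shows that $x_1$ and $x_2$ are multiples of $x$. We conclude that the conormal space of $\cB$ at each of its points $M$ has the form $M\otimes x$, for some nonzero $x\in M^\perp$.

\step4 \emph{The exceptional configuration.}
We first show that the line $\RR x$ is locally constant. For complex varieties, conormal spaces of rank one tensors are studied by Kohn and Mathews \cite{KM}; here a direct argument suffices. Fix $M\in\cB$, with its vector $x$ and a basis $y_1,y_2$. Identify $(p,q)\in\cL\times\cL$ with the plane spanned by $y_1+p$ and $y_2+q$. By Step~3, the tangent space of $\cB$ at $(p,q)$ is $H_{p,q}\times H_{p,q}$ for some hyperplane $H_{p,q}\subset\cL$, and $H_{0,0}=\cL\cap x^\perp$.

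Both projections $\cB\to\cL$ have constant rank $k-1$. So they map a neighborhood of $(0,0)$ into hypersurfaces $\cB_1,\cB_2\subset\cL$. Since $\dim\cB=2k-2$, the manifold $\cB$ fills a neighborhood of $(0,0)$ in $\cB_1\times\cB_2$. There we have $T_p\cB_1=H_{p,q}=T_q\cB_2$, so $H_{p,q}$ depends on neither $q$ nor $p$. Hence $\cB_1$ and $\cB_2$ agree with $\cL\cap x^\perp$ near $0$. In other words, \emph{$\cB$ contains all planes in $x^\perp$ that are close to $M$.}

Put $D=C\cap x^\perp$, and suppose that $D+M\neq x^\perp$. Then some nonzero $u\in x^\perp$ is nonnegative on $D$ and vanishes on $M$. Let $w$ be an interior point of $K$. For $\epsilon>0$, the vector $u+\epsilon w$ is strictly positive on $D\setminus\{0\}$, so $\{x,u+\epsilon w\}^\perp$ meets $C$ only in $0$. As $\epsilon\to0$, these spaces converge to $\{x,u\}^\perp$, so they contain planes $M_\epsilon\to M$. Then $C+M_\epsilon$ is closed, although $M_\epsilon\in\cB$ for small $\epsilon$. This is impossible, so $D+M=x^\perp$. But a convex cone that contains a hyperplane is closed. Hence $C+M$ is closed, contrary to $M\in\cB$. This proves \eqref{eq:claim}.

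\step5 \emph{Nonemptiness.}
Convex cones in a line are closed, and so are images of polyhedral cones. Suppose that $C$ is not polyhedral. Then some $z\notin C$ satisfies $\ip xz\ge0$ for all $x\in\Phi$. By \eqref{eq:sep}, there is a regular pair $(x,y)$ with $y\ne0$ and $F\neq T=x^\perp$. Let $H$ be a hyperplane of $x^\perp$ that contains $F$. By Lemma~\ref{lem:faces}, $M^\perp$ is bad whenever $\RR y\subseteq M\subseteq H$. This covers all $k$ with $2\le k\le N-1$.
\end{proof}

\section{Components and Degrees}\label{sec4}

In this section $K$ is proper and semialgebraic. We begin with some notions from \cite{GKZ,Kohn}. Let $\cX\subsetneq\PP^{N-1}$ be an irreducible complex variety of codimension $c$. Its \emph{conormal variety} $\Con(\cX)$ is the closure of the set of pairs $(x,y)$ such that the hyperplane $y^\perp$ is tangent to $\cX$ at the nonsingular point $x$. It is irreducible of dimension $N-2$, and its second projection is the dual variety $\cX^\vee$. For $k\ge c$, the \emph{coisotropic variety} $\Ch_{k-c}(\cX)$ is the image in the complex Grassmannian of the irreducible variety
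\[
I_\cX=\{(x,y,\cL):(x,y)\in\Con(\cX),\ x\in\cL\subseteq y^\perp\}.
\]
By \cite[Corollary 6 and Theorem 9]{Kohn}, it is a hypersurface if and only if $k\le\dim\cX^\vee+1$, and then its degree is the \emph{polar degree} $\delta(k,\cX)$. This is the number of points of $\Con(\cX)$ in a general product $\PP^k\times\PP^{N-k}$ of linear subspaces.

Since $K$ and $K^*$ are pointed, $\NC^1$ embeds in $\PP^{N-1}\times\PP^{N-1}$. Let $\PNC$ be its Zariski closure. We check below that each irreducible component of $\PNC$ is a conormal variety $\Con(\cX)$. These varieties $\cX$ are the \emph{strata} of $K$.

\begin{theorem}\label{thm:main}
Let $K\subset\RR^N$ be a proper semialgebraic cone. The irreducible components of $\Bad_k(K)$ are the coisotropic hypersurfaces $\Ch_{k-c}(\cX)$, where $\cX$ runs over the strata of $K$ with
\begin{equation}\label{eq:range}
c=\codim\cX\ <\ k\ \le\ \dim\cX^\vee+1 .
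\end{equation}
They are pairwise distinct, and their degrees are $\delta(k,\cX)$. If a nonzero real form $f$ of degree $p$ vanishes on $\partial K$, then
\[
\deg\Bad_k(K)\le p(p-1)^{k-1}.
\]
Equality holds if $k\ge2$ and $f$ defines a smooth complex projective hypersurface.
\end{theorem}

We look at some families of cones before giving the proof.

\begin{example}[Matrices]\label{ex:psd}
For $K=\SSS^n_+$, the regular pairs are the pairs $(X,Y)\in\NC$ with complementary ranks $s$ and $n-s$. They have $c=\binom{n-s+1}2$ and $d=c+s(n-s)$. The strata are the symmetric determinantal varieties, and \eqref{eq:range} becomes \eqref{eq:JS}. This is the theorem of Jiang and Sturmfels. For complex Hermitian matrices, the range is $(n-s)^2<k\le n^2-s^2$.
\end{example}

\begin{example}[Moments]
Let $K$ be the cone of nonnegative binary forms of degree $2n$, so $K^*$ consists of the moments of measures on the real projective line. Pair the forms $\ell_1^2\cdots\ell_j^2\,g$, where $g$ is positive definite, with the measures that have atoms at the $j$ distinct zeros. These pairs are dense in $\NC$, and they have $c=j$ and $d=2j$. So the strata are the varieties of forms with $j$ double roots. The variety $\Bad_k(K)$ has one component for each integer $j$ with $k/2\le j\le\min(k-1,n)$.
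\end{example}

\begin{example}[Second-order cone programming]
Let $K$ be a product of Lorentz cones of dimensions $n_i\ge3$. For one factor, the affine Zariski closure of $\NC$ has three components: $\{y=0\}$, the conormal variety of a quadric, and $\{x=0\}$. Their multidegrees $\sum_k\delta(k,\cX)t^k$ are $1$, $\,2t+\dots+2t^{n_i-1}$ and $t^{n_i}$. Normal cycles and multidegrees multiply under products, and \eqref{eq:range} discards the lowest term of each product. So $\deg\Bad_k(K)$ is the coefficient of $t^k$ in
\[
\prod_i\bigl(1+2t+2t^2+\dots+2t^{n_i-1}+t^{n_i}\bigr)\ -\ \prod_i\bigl(1+2t+t^{n_i}\bigr).
\]
For two factors of dimension three, the degrees for $k=2,3,4,5$ are $4,8,4,4$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first identify the strata, then the components, and finally we bound the degree.

\step1
Since $\NC^1$ has pure dimension $N-2$, every component $\Gamma$ of $\PNC$ has dimension $N-2$. Let $\cX$ be the first projection of $\Gamma$. Delete from $\NC^1$ the pairs that are not regular and the singular locus of $\PNC$. For each $\Gamma$, also delete its points over the singular locus of $\cX$, and those where one of its two projections drops rank. What remains is a dense open subset $\NC^\circ$ of $\NC^1$. It meets each $\Gamma$ in an open subset that is Zariski dense in $\Gamma$.

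At a point of $\NC^\circ\cap\Gamma$, the complexified tangent space of $\NC$ is the tangent space of the affine cone over $\Gamma$, since both have dimension $N$. Hence $T'$ complexifies to the tangent space of the cone over $\cX$. As $y\in F=(T')^\perp$, we obtain $\Gamma\subseteq\Con(\cX)$, and equality holds by dimension. Comparing the ranks of the projections shows that
\[
c=\codim\cX\quad\text{and}\quad d=\dim\cX^\vee+1\qquad\text{on }\ \NC^\circ\cap\Con(\cX).
\]

\step2
Let $I^\circ$ be as in the proof of Theorem~\ref{thm:pure}. Its open subset over $\NC^\circ\cap\Con(\cX)$ is nonempty exactly when \eqref{eq:range} holds. This subset maps injectively to the Grassmannian. Its image is a semialgebraic set of dimension $km-1$ in the irreducible hypersurface $\Ch_{k-c}(\cX)$, so it is Zariski dense there. The union of these images is dense in the set of typical subspaces. By Theorem~\ref{thm:pure}, it is dense in $B_k(K)$. So $\Bad_k(K)$ is the union of the listed hypersurfaces.

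That they are distinct follows from the rank one property of coisotropic hypersurfaces \cite[Section 4.3]{GKZ}. Along a curve $(x_t,y_t,\cL_t)$ in $I_\cX$, the velocity of $\cL_t$ is a map $\psi:\cL\to\mathbb C^N/\cL$ with $\psi(x)=\dot x$ modulo $\cL$. Hence $\ip y{\psi(x)}=0$. By generic smoothness, $x\otimes y$ spans the conormal line of $\Ch_{k-c}(\cX)$ at a general point. The hypersurface therefore determines $\Con(\cX)$, and hence $\cX$.

\step3
Let $\Gamma_f\subset\PP^{N-1}\times\PP^{N-1}$ be the closure of $\{(w,\nabla f(w)):f(w)\ne0\}$. It is irreducible of dimension $N-1$. For the determinant, the relation between this graph and the polar degrees is used in \cite{MMMSV}. We claim that $\PNC\subset\Gamma_f$.

Let $(x,y)\in\NC^1$ and $z=x-y$. Then $x$ is the unique minimizer of $h(w)=\frac12|w-z|^2$ on $K$. Choose a constant $a$ with $\log|f|\le h+a$. For $0<\epsilon<1$, the function $h-\epsilon\log|f|$ attains its minimum over $K$ at some point $w_\epsilon$ with $f(w_\epsilon)\ne0$. For all $w\in K$ with $f(w)\neq0$, we have
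\[
(1-\epsilon)h(w_\epsilon)\le h(w)-\epsilon\log|f(w)|+\epsilon a .
\]
Such $w$ are dense in $K$, so $w_\epsilon\to x$ as $\epsilon\to0$. Since $w_\epsilon$ is an interior point of $K$, we get $\epsilon\nabla f(w_\epsilon)/f(w_\epsilon)=w_\epsilon-z\to y$. This proves the claim.

By Euler's relation, the divisor $\{\ip xy=0\}$ of bidegree $(1,1)$ does not contain $\Gamma_f$. So each $\Con(\cX)$ occurs in the effective cycle that it cuts out on $\Gamma_f$. Let $\mu_j$ be the number of points of $\Gamma_f$ in a general $\PP^j\times\PP^{N-1-j}$. These points are isolated solutions of $j$ equations of degree $p-1$ on $\PP^j$, so $\mu_j\le(p-1)^j$. Summing over all strata, we find
\[
\sum_\cX\delta(k,\cX)\le\mu_{k-1}+\mu_k\le p(p-1)^{k-1}.
\]
If $\{f=0\}$ is smooth, then the cycle is supported on its conormal variety, so it is the only stratum. Its dual is a hypersurface and its polar degrees are $p(p-1)^{k-1}$. This gives equality for $k\ge2$.
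\end{proof}

We return to the real picture for the PSD cone. In \cite[Section 4]{JS}, the closure of the bad locus is described as the set of all touching subspaces. When $k$ is a triangular number, this description needs an exception, which we can now state exactly.

\begin{corollary}\label{cor:psd}
Let $k\ge2$, and let $\cL$ touch $\SSS^n_+$. Then $\cL$ is a limit of bad subspaces, unless $k=\binom{t+1}2$ and $\cL^\perp\cap\SSS^n_+$ is a single ray spanned by a matrix of rank $t$. In that case, which occurs for every $t$ with $2\le t\le n-1$, all subspaces near $\cL$ are good.
\end{corollary}

\begin{proof}
We first show that $\cL\in\overline{B_k(\SSS^n_+)}$ if and only if some contact pair $(X,Y)$ satisfies $\binom{\operatorname{rank}Y+1}2<k$. Necessity follows from \eqref{eq:closures}, as ranks can only drop in a limit. Conversely, a small perturbation of $X$ and $\cL$ makes the ranks of $X$ and $Y$ complementary. Then $c<\min(k,d)$ by Example~\ref{ex:psd}. A general $M$ between $\RR Y$ and $X^\perp$ has $\dim(F+M)<\dim(T+M)$, so Lemma~\ref{lem:faces} applies.

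In the exceptional case there is no such pair. Conversely, suppose that there is none, and let $(X,Y)$ be a contact pair with $t=\operatorname{rank}Y$ minimal. Let $F\simeq\SSS^t$ be the space of matrices whose image lies in that of $Y$. Minimality gives $M\cap F=\RR Y$. Since $F+M\subseteq X^\perp$, we get $\binom{t+1}2\le k$, and so equality holds. If $M\cap\SSS^n_+$ is not a ray, then it contains a matrix $Y'$ of rank $t'>t$. The matrices of trace one in $M$ whose image lies in that of $Y'$ form an affine subspace of $\SSS^{t'}$. Its codimension is at most $k$, since the equation given by $X$ is trivial there. Barvinok \cite{Bar} proved that, for $t'>t\ge2$, a nonempty bounded section of $\SSS^{t'}_+$ by an affine space of codimension at most $\binom{t+1}2$ contains a matrix of rank less than $t$. This contradicts minimality.

Finally, Lemma~\ref{lem:simple} with $c=k$ shows that the exceptional case occurs.
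\end{proof}

\section{Other Cones}\label{sec5}

It remains to examine the hypotheses of Theorem~\ref{thm:pure}. Example~\ref{ex:set} shows that we need a cone. Properness can be removed, but the codimension may then change.

\begin{theorem}\label{thm:improper}
Let $K\subset\RR^N$ be any closed convex definable cone that is not polyhedral, and let $2\le k\le N-1$. Then $B_k(K)$ is nonempty of pure codimension
\[
1+\max(0,\,k+1-\dim K^*)+2\max(0,\,N+2-k-\dim K).
\]
\end{theorem}

\begin{proof}
Let $C=K^*$, $S=\operatorname{span}C$ and $R=C\cap-C$. Put $s=\dim S$ and $l=\dim R=N-\dim K$. The cone $C_0=C/R$ is proper in $S/R$ and not polyhedral, so $s-l\ge3$. For $M\in\Gr(m,N)$, set $M_0=((M\cap S)+R)/R$. The isomorphism $(S+M)/(R+M)\simeq(S/R)/M_0$ shows that $C+M$ is closed if and only if $C_0+M_0$ is closed.

Let $\mathcal O\subset\Gr(m,N)$ be defined by
\[
\dim(M\cap R)=\alpha:=\max(0,l+2-k),\qquad\dim(M\cap S)=\beta:=\max(1,s-k).
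\]
This is an orbit of the group $\mathcal G$ of linear automorphisms that preserve $R$ and $S$. Choosing $M\cap R$, $M\cap S$ and $M$ in turn, we see that its dimension is $\alpha(l-\alpha)+(\beta-\alpha)(s-\beta)+(m-\beta)k$. So its codimension is $2\alpha+\max(0,k+1-s)$. The equivariant map $M\mapsto M_0$ makes $\mathcal O$ a fiber bundle over $\Gr(\beta-\alpha,S/R)$, and $1\le\beta-\alpha\le s-l-2$. By Theorem~\ref{thm:pure} for $C_0$, the spaces $M\in\mathcal O$ with $C+M$ not closed form a nonempty set of the asserted pure codimension in $\Gr(m,N)$. We must show that every $M$ with $C+M$ not closed is a limit of these.

By Theorem~\ref{thm:pure}, after moving $M$ by an element of $\mathcal G$ close to the identity, we may assume that $M_0^\perp$ is typical, with contact pair $(x,y)$. Choose a hyperplane $H_0$ of $x^\perp$ that contains $F+M_0$. It does not contain $T$, by \eqref{eq:transv}. Lift $y$ to $\hat y\in M\cap S$, and let $\hat H_0\subset S$ be the preimage of $H_0$. Adding a complement of $S+M$ to $\hat H_0+M$ gives a subspace $H\supseteq M$ of codimension two in $\RR^N$ with $H\cap S=\hat H_0$.

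If $\hat y\in M'\subseteq H$, then $y\in M'_0\subseteq H_0$, so $C+M'$ is not closed by Lemma~\ref{lem:faces}. Take $M'$ general of dimension $m$. In the $(N-3)$-dimensional space $H/\RR\hat y$, the images of $M'$, $R$ and $\hat H_0$ have dimensions $m-1$, $l$ and $s-3$. Hence $M'\in\mathcal O$. Such spaces $M'$ come arbitrarily close to $M$.
\end{proof}

The proof also describes the closure of $B_k(K)$: pull back \eqref{eq:closures} from $C_0$ to $\mathcal O$, and take the closure. Definability, in contrast, cannot be removed.

\begin{example}
Let $\Theta$ be a closed subset of the circle with at least three points, and let $K^*\subset\RR^3$ be the cone over its convex hull. At an accumulation point of $\Theta$, a tangent direction of the circle is a limit of feasible directions but is not feasible. Near all other points, the convex hull is a polygon. So $B_2(K)$ corresponds to the set of accumulation points of $\Theta$. This can be a single point, a Cantor set, or an arc together with an isolated point.
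\end{example}

What survives for arbitrary cones is the criterion $c<k$ of Lemma~\ref{lem:simple}, almost everywhere. The proof uses a covering argument for singular boundary points in the spirit of Anderson and Klee \cite{AK}. We call a set \emph{$r$-rectifiable} if it is covered by countably many Lipschitz images of subsets of $\RR^r$.

\begin{proposition}
Let $K$ be any proper cone. The touching subspaces form a $(km-1)$-rectifiable set. Outside a set of $(km-1)$-dimensional Hausdorff measure zero, a touching subspace has only one contact pair $(x,y)$, and it is bad if and only if $\dim(K^*\cap x^\perp)<k$.
\end{proposition}

\begin{proof}
For $(x,y)\in\NC^1$, the open sector $\RR_{>0}x-\RR_{>0}y$ meets a rational hyperplane. So $(x,y)$ is obtained by normalizing $(Pz,Pz-z)$, where $z$ lies in one of countably many spheres of dimension $N-2$. As $P$ is Lipschitz, $\NC^1$ is $(N-2)$-rectifiable. Hence the bundle $I$ and its image in the Grassmannian are $(km-1)$-rectifiable. Properness has not been used so far.

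Since $I$ has $\sigma$-finite measure, almost all fibers of $I\to\Gr(k,N)$ are countable, by Eilenberg's inequality \cite[2.10.25]{Fed}. The fibers are connected, so almost every touching $\cL$ has only one contact pair $(x,y)$. Put $D_x=K^*\cap x^\perp$. As in Lemma~\ref{lem:simple}, such an $\cL$ is good if and only if $D_x+M=x^\perp$. This fails if $\dim D_x<k$, because $y\in D_x\cap M$.

Suppose that $\dim D_x\ge k$. The cone $\RR_{\ge0}x-D_x$ has dimension at least $k+1$, so its relative interior meets a rational subspace of dimension $m$. The map $P$ sends this relative interior to $\RR_{>0}x$. Hence these unit vectors $x$ form an $(m-1)$-rectifiable set. Fix one of them. If $M\subseteq x^\perp$ satisfies $M\cap D_x\ne\{0\}$ and $D_x+M\ne x^\perp$, then its orthogonal complement in $x^\perp$ touches the dual cone of $D_x$ in $x^\perp$. By the first paragraph, these $M$ form a null set in $\Gr(m,x^\perp)$, which has dimension $m(k-1)$. Since $m-1+m(k-1)=km-1$, Fubini's theorem completes the proof.
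\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} D.~Amelunxen and P.~B\"urgisser: A coordinate-free condition number for convex programming, SIAM J. Optim. 22 (2012) 1029--1041.
\bibitem{AK} R.~D.~Anderson and V.~Klee: Convex functions and upper semi-continuous collections, Duke Math. J. 19 (1952) 349--357.
\bibitem{Bar} A.~Barvinok: A remark on the rank of positive semidefinite matrices subject to affine constraints, Discrete Comput. Geom. 25 (2001) 23--31.
\bibitem{BM} J.~M.~Borwein and W.~B.~Moors: Stability of closedness of convex cones under linear mappings, J. Convex Anal. 16 (2009) 699--705; part II, J. Nonlinear Anal. Optim. 1 (2010) 1--7.
\bibitem{DP} S.~T.~Dinh and T.-S.~Pham: Stability of closedness of closed convex sets under linear mappings, J. Convex Anal. 28 (2021) 1281--1291.
\bibitem{vdD} L.~van den Dries: \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.
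\bibitem{Fed} H.~Federer: \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{GKZ} I.~M.~Gel'fand, M.~M.~Kapranov and A.~V.~Zelevinsky: \emph{Discriminants, Resultants and Multidimensional Determinants}, Birkh\"auser, 1994.
\bibitem{JS} Y.~Jiang and B.~Sturmfels: Bad projections of the PSD cone, Collect. Math. 72 (2021) 261--280; arXiv:2006.09956.
\bibitem{KleeP} V.~Klee: Some characterizations of convex polyhedra, Acta Math. 102 (1959) 79--107.
\bibitem{KleeA} V.~Klee: Asymptotes and projections of convex sets, Math. Scand. 8 (1960) 356--362.
\bibitem{Kohn} K.~Kohn: Coisotropic hypersurfaces in Grassmannians, J. Symbolic Comput. 103 (2021) 157--177; arXiv:1607.05932.
\bibitem{KM} K.~Kohn and J.~Mathews: Isotropic and coisotropic subvarieties of Grassmannians, arXiv:1901.06584.
\bibitem{LP} M.~Liu and G.~Pataki: Exact duals and short certificates of infeasibility and weak infeasibility in conic linear programming, Math. Program. 167 (2018) 435--480.
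\bibitem{MMMSV} L.~Manivel, M.~Micha{\l}ek, L.~Monin, T.~Seynnaeve and M.~Vodi\v{c}ka: Complete quadrics: Schubert calculus for Gaussian models and semidefinite programming, J. Eur. Math. Soc. 26 (2024).
\bibitem{Pat} G.~Pataki: On the closedness of the linear image of a closed convex cone, Math. Oper. Res. 32 (2007) 395--412.
\bibitem{PT} G.~Pataki and A.~Touzov: An echelon form of weakly infeasible semidefinite programs and bad projections of the psd cone, arXiv:2110.11437.
\bibitem{PSW} D.~Plaumann, R.~Sinn and J.~L.~Wesner: Families of faces and the normal cycle of a convex semi-algebraic set, arXiv:2104.13306.
\bibitem{Rock} R.~T.~Rockafellar: \emph{Convex Analysis}, Princeton University Press, 1970.
\end{thebibliography}

\end{document}
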